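\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The weak interior of a convex combination of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary compact Hausdorff space $K$ we compute the relative weak interior of every finite convex combination of slices of the unit ball of $C(K)$, and we determine which combinations are relatively weakly open. Over the complex field, a combination of proper slices, not all equal, is open if and only if the defining measures are purely atomic. Over the reals there is exactly one further family. Both results extend to all $L_1$-preduals and all C$^*$-algebras. The formula for the interior also holds in finite-codimensional subspaces of $L_1$-preduals.
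\end{abstract}

\maketitle

\section{Introduction}

We work over the real or complex field and write $B_X$ for the closed unit ball of a Banach space $X$. A \emph{slice} of $B_X$ is a set
\[
  \{x\in B_X : \Re f(x)>\alpha\},
  \qquad 0\ne f\in X^*,\quad \alpha<\|f\|.
\]
It is \emph{proper} if $\alpha>-\|f\|$, that is, if it is not dense in $B_X$. Throughout, $\lambda_1,\dots,\lambda_k$ are positive numbers with sum $1$. For subsets of $B_X$, the words \emph{open} and \emph{interior} refer to the relative weak topology.

Abrahamsen and Lima \cite{AL} proved that every convex combination $\sum_i\lambda_iS_i$ of slices is open when $X=c_0$, or $X=C(K)$ with $K$ scattered. If $K$ is not scattered, some combination has empty interior, by a theorem of Haller, Kuuseok and P\~oldvere \cite[Theorem~3.1]{HKP}. L\'opez-P\'erez and Medina \cite[Theorem~2.3 and Corollary~2.4]{LM} showed that in an $L_1$-predual all combinations are open if and only if the dual is isometric to some $\ell_1(\Gamma)$; the necessity comes from \cite{LMR}. Vector-valued versions are in \cite{ABHLP,LM}. Becerra Guerrero and Fern\'andez-Polo \cite{BF} considered the weaker requirement that each combination lie in the interior of its closure. They proved that a C$^*$-algebra meets it exactly when it is scattered and its irreducible representations are finite-dimensional. Recently Haller \cite{H} separated the two requirements in general Banach spaces, and showed that neither changes if slices are replaced by arbitrary open sets.

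These theorems concern all combinations in a space at once. Here we drop the hypothesis on $K$ and treat each combination separately. Let $K$ be any compact Hausdorff space, let $S_i=\{x\in B_{C(K)}:\Re\int x\,d\mu_i>\alpha_i\}$, and let $\mu_i^c$ be the continuous part of the measure $\mu_i$. We prove that $x\in B_{C(K)}$ is an interior point of $\sum_i\lambda_iS_i$ if and only if there are functions $u_i$ on $K$, not necessarily continuous, such that
\[
  |u_i|\le1,\qquad \sum_i\lambda_iu_i=x,\qquad
  \Re\Bigl(\sum_{t\in K}\mu_i(\{t\})u_i(t)+\int x\,d\mu_i^c\Bigr)>\alpha_i .
\]
Thus $x$ may be split freely on the atoms, and not at all on the continuous part.

From this we obtain the complete list of open combinations. In the complex case a combination of proper slices is open if and only if all the $\mu_i$ are purely atomic or all the slices coincide. In the real case there is a third possibility, in which finitely many common atoms dominate the rest of the measures. Every measure on a scattered compact space is purely atomic, so the theorem of \cite{AL} is a special case.

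The proofs cover all $L_1$-preduals and all C$^*$-algebras, with no separability assumption; see Theorems~\ref{thm:interior} and~\ref{thm:open}. Theorem~\ref{thm:codim} carries the formula over to finite-codimensional subspaces of $L_1$-preduals. In particular, the conclusion of \cite{AL} holds in every closed finite-codimensional subspace of $C(K)$, $K$ scattered.

The basic facts on von Neumann algebras that we use are in \cite{T}.

\section{Main results}

In this section $X$ is either a complex Banach space whose dual is isometric to the predual of a von Neumann algebra $M$, or a real $L_1$-predual. In the real case $M$ denotes the real $L_\infty$-space dual to $X^*$, with pointwise product and trivial involution. In both cases we identify $X^{**}$ with $M$, and we write $f(x)$ also for $f\in X^*$ and $x\in M$. The $L_1$-preduals are the spaces for which $M$ is commutative.

The algebra $M$ is the $\ell_\infty$-sum of an algebra without minimal projections and a family of algebras $B(H_\gamma)$. In the commutative case the latter are copies of the scalar field.

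\begin{definition}
Let $M^d$ be the $\ell_\infty$-sum of those $B(H_\gamma)$ that are finite-dimensional, and let $M^c$ be the sum of the remaining summands. We write $x=x^d+x^c$ for $x\in M$, and $f=f^d+f^c$ for $f\in X^*$, accordingly. These are the \emph{discrete} and \emph{continuous} parts. We call $f$ \emph{discrete} if $f^c=0$.
\end{definition}

We have $\|x\|=\max\{\|x^d\|,\|x^c\|\}$ and $\|f\|=\|f^d\|+\|f^c\|$. If $M$ is commutative, then $M^d=\ell_\infty(\Gamma)$, where $\Gamma$ is the set of atoms. For $X=C(K)$ we have $\Gamma=K$, and $f^d$ and $f^c$ are the atomic and continuous parts of the measure $f$. For a C$^*$-algebra, $f^d$ is the part of $f$ carried by the finite-dimensional irreducible representations.

The decompositions of a point $y\in B_M$ are described by the convex set
\[
  D(y)=\Bigl\{h\in M^k:\ \sum_i\lambda_ih_i=0,\quad \|y+h_i\|\le1\text{ for all }i\Bigr\}.
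\]
Put $\lambda=\min_i\lambda_i$ and $\omega(\delta)=7\sqrt{\delta/\lambda}$. Our first lemma repairs an approximate decomposition, at a cost that does not depend on $y$. It takes the place of the pointwise case analysis in \cite{AL}. Making room by shrinking a decomposition towards its barycentre is a device used in \cite{ABHLP,LM}.

\begin{lemma}\label{lem:repair}
Let $y\in B_M$ and $0<\delta<1$. Let $p$ and $q$ be the spectral projections of $|y^*|$ and $|y|$, respectively, for the interval $[0,1-\delta]$.
\begin{enumerate}
\item If $b\in pMq$ and $\|b\|\le\delta$, then $\|y+b\|\le1$.
\item Let $h\in M^k$ satisfy $\sum_i\lambda_ih_i=0$ and $\|y+h_i\|\le1+\delta^2$ for all $i$. Put $h_i'=(1-\delta)ph_iq$. Then $h'\in D(y)$ and $\|h_i-h_i'\|\le\omega(\delta)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $py=yq$, we have $y=pyq+(1-p)y(1-q)$, and $\|pyq\|\le1-\delta$. For $b\in pMq$ it follows that
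\[
  \|y+b\|=\max\{\|pyq+b\|,\ \|(1-p)y(1-q)\|\}.
\]
This gives (i). It also gives $h'\in D(y)$, because
\[
  \|pyq+h_i'\|\le(1-\delta)\|y+h_i\|+\delta\|pyq\|
  \le(1-\delta)(1+\delta+\delta^2)<1 .
\]
Next,
\[
  y^*y+\sum_i\lambda_ih_i^*h_i=\sum_i\lambda_i(y+h_i)^*(y+h_i)\le(1+\delta^2)^2 .
\]
Compressing by $1-q$, we get
\[
  \lambda_i\|h_i(1-q)\|^2\le(1+\delta^2)^2-(1-\delta)^2\le4\delta .
\]
The same argument for the adjoints gives $\lambda_i\|(1-p)h_i\|^2\le4\delta$. As $\|h_i\|\le3$, we conclude that $\|h_i-h_i'\|\le4\sqrt{\delta/\lambda}+3\delta\le\omega(\delta)$.
\end{proof}

Because this estimate is uniform, exact decompositions can be brought from the bidual back to $X$.

\begin{lemma}\label{lem:dense}
If $y\in B_X$, then $D(y)\cap X^k$ is weak$^*$ dense in $D(y)$.
\end{lemma}

\begin{proof}
We use the principle of local reflexivity \cite{JRZ}: given a finite-dimensional subspace $E\subset X^{**}$, a finite set $F\subset X^*$ and $\eta>0$, there is an operator $L\colon E\to X$ with $\|L\|\le1+\eta$ that fixes $E\cap X$ and satisfies $f(Le)=f(e)$ for $e\in E$, $f\in F$.

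Let $h\in D(y)$, let $F\subset B_{X^*}$ be finite and let $\eps>0$. Choose $\delta_n\in(0,1)$ with $2\sum_n\omega(\delta_n)<\eps$. We construct $h^n\in X^k$ such that
\[
  \sum_i\lambda_ih^n_i=0,\qquad \|y+h_i^n\|\le1+\delta_n^2 .
\]
Local reflexivity, applied to the span of $y$ and the $h_i$, gives such an $h^1$ that agrees with $h$ on $F$. Given $h^n$, Lemma~\ref{lem:repair} provides $g\in D(y)$ with $\|g_i-h_i^n\|\le\omega(\delta_n)$. Apply local reflexivity with $\eta=\delta_{n+1}^2$ to the span of $y$, the $h_i^n$ and the $g_i$, and put $h_i^{n+1}=Lg_i$. This tuple has the required properties, and
\[
  \|h_i^{n+1}-h_i^n\|=\|L(g_i-h_i^n)\|\le2\omega(\delta_n).
\]
Hence $(h^n)$ converges in norm. Its limit lies in $D(y)\cap X^k$ and differs from $h$ by less than $\eps$ on $F$.
\end{proof}

The last lemma is classical in substance; compare Dye \cite{D}. The proof combines the argument of Lindenstrauss for Lyapunov's theorem \cite{L} with the unitary dilation of Halmos \cite{Hal}.

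\begin{lemma}\label{lem:extreme}
The extreme points of $B_{M^c}$ are weak$^*$ dense in $B_{M^c}$. If $M$ is commutative, $v\in B_{M^c}$ and $F\subset X^*$ is finite, then some extreme point of $B_{M^c}$ agrees with $v$ on $F$.
\end{lemma}

\begin{proof}
The weak$^*$ topology of the ball is the product topology, so we may treat each summand separately.

Let $N$ be the summand without minimal projections; in the commutative case $N=M^c$. Given $v\in B_N$ and a finite set $F$, take an extreme point $u$ of the weak$^*$ compact convex set of elements of $B_N$ that agree with $v$ on $F$. Suppose that $\|u\pm h\|\le1$ for some non-zero $h\in N$. Apply Lemma~\ref{lem:repair}(ii) in $N$ to $u$ and $(h,-h)$, with weights $\frac12,\frac12$. For small $\delta$ it gives $phq\ne0$. By polar decomposition $pNq$ contains a non-zero partial isometry $w$, and hence contains $wNw^*w$. This space is infinite-dimensional, since it is isometric to $w^*wNw^*w$, which has no minimal projections. So there is $b\in pNq$ with $0<\|b\|\le\delta$ on which $F$ vanishes. By Lemma~\ref{lem:repair}(i) we have $\|u\pm b\|\le1$, contrary to the choice of $u$. Thus $u$ is an extreme point of $B_N$.

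Now let $v$ be a contraction on an infinite-dimensional Hilbert space and $P$ a projection of finite rank. The compression of $v$ to the range of $P$ has a unitary dilation on a subspace of twice the dimension. Extending it by the identity gives a unitary $u_P$ with $Pu_PP=PvP$. The $u_P$ are extreme points and converge weak$^*$ to $v$.
\end{proof}

Let $W$ be an intersection of finitely many slices of $B_X$, and fix inequalities that define it. We write $\widetilde W$ for the subset of $B_{X^{**}}$ given by the same inequalities, and $\widehat W$ for the weak$^*$ compact subset given by the corresponding non-strict inequalities. A convex combination of points of $\widehat W$ that gives positive weight to a point of $\widetilde W$ belongs to $\widetilde W$.

\begin{theorem}\label{thm:interior}
Let each of $W_1,\dots,W_k$ be an intersection of finitely many slices of $B_X$, and put
\[
  G=\Bigl\{\sum_i\lambda_ix_i:\ x_i\in\widetilde W_i,\quad x_1^c=\dots=x_k^c\Bigr\}.
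\]
Then $G$ is relatively weak$^*$ open in $B_{X^{**}}$, and the interior of $C=\sum_i\lambda_iW_i$ is $G\cap X$.
\end{theorem}

\begin{proof}
Define $\widehat G$ in the same way as $G$, using the sets $\widehat W_i$. It is weak$^*$ compact.

\step{Step 1: $G$ is relatively weak$^*$ open.}
Normalize the defining functionals to have norm one, and call their set $F$. Let $x=\sum_i\lambda_ix_i$ be as in the definition of $G$. Choose $\eta>0$ so that each $x_i$ satisfies the inequalities of $W_i$ with a margin greater than $4\eta$. Let $z$ be the unit of $M^d$. There is a central projection $e\le z$ with $\dim eM<\infty$ such that every $f\in F$ has norm at most $\eta$ on $(z-e)M$. Take $\delta\in(0,1)$ with $\omega(\delta)<\eta$. The conditions
\[
  \|e(y-x)\|<\delta^2,\qquad |f(y-x)|<\eta\quad(f\in F)
\]
define a relative weak$^*$ neighbourhood of $x$ in $B_M$.

Let $y$ belong to it and put $h_i=e(x_i-x)$. Then $\sum_i\lambda_ih_i=0$ and
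\[
  \|y+h_i\|=\max\{\|ex_i+e(y-x)\|,\ \|(1-e)y\|\}\le1+\delta^2 .
\]
Lemma~\ref{lem:repair} gives $h'\in D(y)$ with $h_i'\in eM$ and $\|h_i'-h_i\|<\eta$. The points $y_i=y+h_i'\in B_M$ have barycentre $y$ and continuous part $y^c$. Since $x_i^c=x^c$,
\[
  y_i-x_i=(y-x)+(h_i'-h_i)-(z-e)(x_i-x).
\]
Hence $|f(y_i-x_i)|<4\eta$ for $f\in F$. So $y_i\in\widetilde W_i$ and $y\in G$.

\step{Step 2: $G\cap X$ lies in the interior of $C$.}
If $y\in G\cap X$, there is $h\in D(y)$ with $y+h_i\in\widetilde W_i$ for all $i$. By Lemma~\ref{lem:dense} we can choose $h$ in $X^k$. Thus $G\cap X\subset C$, and $G\cap X$ is open by Step~1.

\step{Step 3: an interior point of $C$ has a neighbourhood inside $\widehat G$.}
Let $x$ be an interior point of $C$. Choose a relatively weak$^*$ open set $U\subset B_{X^{**}}$ with $x\in U\cap X\subset C$. By Goldstine's theorem and compactness, $U\subset\sum_i\lambda_i\widehat W_i$.

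As in \cite[Theorem~3.1]{HKP}, we now push the continuous part to the boundary. Suppose that $y\in U$ and that $y^c$ is an extreme point of $B_{M^c}$. In any representation $y=\sum_i\lambda_iy_i$ with $y_i\in\widehat W_i$ we must have $y_i^c=y^c$, so $y\in\widehat G$. Such points are weak$^*$ dense in $U$ by Lemma~\ref{lem:extreme}. Therefore $U\subset\widehat G$.

\step{Step 4: the inequalities can be made strict.}
With $x$ and $U$ as in Step~3, we show that $x\in G$. Let $E$ be the smallest face of $B_{X^{**}}$ containing $x$. It consists of those $y\in B_{X^{**}}$ for which $x+t(x-y)\in B_{X^{**}}$ for all small $t>0$. Call a $k$-tuple \emph{good} if its $i$th entry is in $\widehat W_i\cap E$ for each $i$ and all entries have the same continuous part. By Step~3, and because $E$ is a face, every point of $U\cap E$ is the barycentre of a good tuple. Let $(x_i)$ be such a tuple for $x$. Since $x\in C$, we can also write $x=\sum_i\lambda_iw_i$ with $w_i\in W_i$, and then $w_i\in E$.

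Fix $j$. For small $t>0$ the point $(1-t)x+tw_j$ lies in $U\cap E$, so it is the barycentre of a good tuple. The common continuous part of this tuple is $(1-t)x^c+tw_j^c$. Replace its $j$th entry by $(1-t)x_j+tw_j$. The new tuple is still good, and its $j$th entry is in $\widetilde W_j$.

Averaging these tuples over $j$, we get a good tuple whose $i$th entry is in $\widetilde W_i$ for every $i$. Its barycentre $y$ belongs to $G\cap E$. For small $t>0$ we have $y'=x+t(x-y)\in U\subset\widehat G$. Hence $x=(y'+ty)/(1+t)\in G$.
\end{proof}

We can now list the open combinations.

\begin{theorem}\label{thm:open}
Let $S_i=\{x\in B_X:\Re f_i(x)>\alpha_i\}$, $1\le i\le k$, be slices. Then $C=\sum_i\lambda_iS_i$ is relatively weakly open if and only if at least one of the following holds.
\begin{enumerate}
\item\label{c:discrete} The functional $f_i$ is discrete whenever $S_i$ is proper.
\item\label{c:equal} $S_1=\dots=S_k$.
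\item\label{c:real} The scalars are real, all the slices are proper, and each pair $(f_i,\alpha_i)$ can be multiplied by a positive number so that the following is true. The $f_i$ have the same continuous part, they have the same restriction $a\in\ell_1(T)$ to some finite set $T\subset\Gamma$, and none of the sums $\sum_{\gamma\in T}\pm a(\gamma)$ lies in the open interval
\[
  J=\Bigl(\min_i\,(\alpha_i-\|f_i-a\|),\ \max_i\,(\alpha_i+\|f_i-a\|)\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use the sets $G$ and $\widehat G$ for $W_i=S_i$. By Theorem~\ref{thm:interior}, $C$ is open if and only if $C\subset G$. Write $a_i=f_i^d$.

\step{Sufficiency.}
In case \ref{c:equal}, $C=S_1$. For the other two cases let $x=\sum_i\lambda_ix_i$ with $x_i\in S_i$.

In case \ref{c:discrete} it is enough to see that $x_i^d+x^c\in\widetilde S_i$. This is clear unless $\alpha_i=-\|f_i\|$. If it failed for such an $i$, we would have $\Re a_i(x_i)=-\|a_i\|$ and $\Re f_i^c(x)=-\|f_i^c\|$. The second equality forces $\Re f_i^c(x_i)=-\|f_i^c\|$, so $x_i\notin S_i$, a contradiction.

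In case \ref{c:real} put $P(\theta)=\{p\in[-1,1]^T:a(p)\ge\theta\}$. For $\theta_1,\dots,\theta_k\in J$ and $\theta=\sum_i\lambda_i\theta_i$ we have
\begin{equation}\label{eq:cube}
  P(\theta)\subset\sum_i\lambda_iP(\theta_i).
\end{equation}
To see this, let $p$ be an extreme point of $P(\theta)$. If $p$ is a vertex of the cube, then $a(p)\ge\sup J$, so $p$ belongs to every $P(\theta_i)$. Otherwise $a(p)=\theta$ and $p$ lies on an edge of the cube. The values of $a$ at the ends of this edge are on opposite sides of $J$. So the edge contains points $p_i$ with $a(p_i)=\theta_i$, and $p=\sum_i\lambda_ip_i$. This proves \eqref{eq:cube}.

Let $n$ be the common continuous part. If $|n(x)|=\|n\|$, then $n(x_i)=n(x)$ for all $i$, and the points $x_i^d+x^c$ show that $x\in G$. Otherwise the numbers
\[
  \theta_i=\alpha_i-(a_i-a)(x_i)-n(x)
\]
lie in $J$, and $a(x)>\sum_i\lambda_i\theta_i$. Applying \eqref{eq:cube} to slightly larger numbers, we write $x|_T=\sum_i\lambda_ip_i$ with $p_i\in[-1,1]^T$ and $a(p_i)>\theta_i$. Change $x_i$ by putting $p_i$ on $T$ and $x^c$ as its continuous part. The resulting points lie in the sets $\widetilde S_i$ and show that $x\in G$.

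\step{Necessity: comparing maximizers.}
Suppose that $C$ is open and that \ref{c:discrete} fails, say $S_1$ is proper and $f_1^c\ne0$. Since $\widehat S_i$ is the weak$^*$ closure of $S_i$, the inclusion $C\subset G$ gives $\sum_i\lambda_i\widehat S_i\subset\widehat G$.

For $\varphi\in X^*$ let $V_i(\varphi)$ be the set of continuous parts of the points at which $\Re\varphi$ attains its maximum over $\widehat S_i$. These sets are non-empty, convex and weak$^*$ compact. We claim that
\begin{equation}\label{eq:V}
  V_1(\varphi)=\dots=V_k(\varphi).
\end{equation}
Let $x_i\in\widehat S_i$ be maximizers. There are $y_i\in\widehat S_i$ with the same barycentre and with equal continuous parts, and these are necessarily maximizers too. Thus $\sum_i\lambda_iV_i(\varphi)\subset V_j(\varphi)$ for every $j$. Each of the $k$ support functions therefore dominates their weighted mean. So they are all equal, and \eqref{eq:V} follows.

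\step{The continuous parts are proportional.}
Since $|\alpha_1|<\|f_1\|$, there is a point of norm less than $1$ at which $\Re f_1=\alpha_1$. It minimizes $\Re f_1$ over $\widehat S_1$. By \eqref{eq:V} with $\varphi=-f_1$, for each $j$ the minimum of $\Re f_1$ over $\widehat S_j$ is attained at a point $y$ with $\|y^c\|<1$. As $f_1^c\ne0$, this excludes $\widehat S_j=B_M$. So $S_j$ is proper.

Perturbing $y$ by small $b\in M^c$, we see that $\Re f_j^c(b)\ge0$ implies $\Re f_1^c(b)\ge0$. Hence $f_1^c$ is a positive multiple of $f_j^c$. After rescaling the pairs $(f_i,\alpha_i)$ we may assume that
\[
  f_i=a_i+n,\qquad \nu:=\|n\|>0,\qquad |\alpha_i|<\|a_i\|+\nu ,
\]
where $n$ is the common continuous part. Fix $v_0\in B_{M^c}$ with $n(v_0)=\nu$.

\step{An invariant of the discrete parts.}
For a discrete functional $w$ put
\[
  \Phi(w)=\{u\in B_{M^d}:w(u)=\|w\|\},\qquad
  I_i(w)=\{\alpha_i-\Re a_i(u):u\in\Phi(w)\}\cap(-\nu,\nu).
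\]
We show that
\begin{equation}\label{eq:I}
  I_i(g+sa_i)=I_j(g+sa_j)\qquad(g\text{ discrete},\ s>0).
\end{equation}
Let $\varphi=g-sn$. For every index $l$ we have $\varphi=(g+sa_l)-sf_l$. Take $\tau\in I_i(g+sa_i)$, with a corresponding $u\in\Phi(g+sa_i)$, and put $v=(\tau/\nu)v_0$. Then $\|v\|<1$ and $\Re f_i(u+v)=\alpha_i$, so $u+v$ maximizes $\Re\varphi$ over $\widehat S_i$. By \eqref{eq:V}, some point $u'+v$ with $u'\in B_{M^d}$ maximizes $\Re\varphi$ over $\widehat S_j$.

We have $\Re f_j(u'+v)=\alpha_j$, since otherwise a small step in the direction $-v_0$ would increase $\Re\varphi$. Given $u''\in B_{M^d}$, we may move $u'$ slightly towards $u''$ and add a small real multiple of $v_0$ to $v$, so as to stay in $B_M$ and keep $\Re f_j=\alpha_j$. Maximality then gives $\Re(g+sa_j)(u''-u')\le0$. Thus $u'\in\Phi(g+sa_j)$ and $\tau\in I_j(g+sa_j)$. By symmetry, \eqref{eq:I} follows.

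Fix $j$ and put $d=a_j-a_1$. By \eqref{eq:I}, $I_1(w)=I_j(w+sd)$ for all discrete $w$ and all $s>0$. For $t\in\mathbb R$ and $s>\max\{t,0\}$ this gives $I_1(w+td)=I_j(w+sd)=I_1(w)$. It also gives $I_j(w)=I_1(w-d)=I_1(w)$. Hence
\begin{equation}\label{eq:inv}
  I_j(w+td)=I_1(w+td)=I_1(w)\qquad(w\text{ discrete},\ t\in\mathbb R).
\end{equation}

\smallskip\noindent
\emph{Case I: $I_1(w)$ is a single point $\tau$ for some $w$.}
An interval that meets $(-\nu,\nu)$ in exactly one point consists of that point. So \eqref{eq:inv} shows that $\Re a_1=\alpha_1-\tau$ and $\Re a_j=\alpha_j-\tau$ on $\Phi(w+td)$, for every $t$. The convex function $t\mapsto\|w+td\|$ therefore has the subgradient $\alpha_j-\alpha_1$ at every point of $\mathbb R$. It is affine and non-negative, hence constant. This forces $d=0$ and $\alpha_j=\alpha_1$. As $j$ was arbitrary, \ref{c:equal} holds.

Over the complex field we are always in this case. Indeed, if $|\zeta|=1$, then $\Re a_1=\|a_1\|\Re\zeta$ on $\Phi(\zeta a_1)$. Since $|\alpha_1|<\|a_1\|+\nu$, we can choose $\zeta$ with $\bigl|\alpha_1-\|a_1\|\Re\zeta\bigr|<\nu$.

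\smallskip\noindent
\emph{Case II: the scalars are real and no $I_1(w)$ is a single point.}
Let $\Gamma_0\subset\Gamma$ be a countable set containing the supports of all the $a_i$, and let $\Omega=\{-1,1\}^{\Gamma_0}$. If $w\in\ell_1(\Gamma_0)$ has no zero in $\Gamma_0$, then each $a_i$ is constant on $\Phi(w)$, so $I_i(w)=I_1(w)=\emptyset$. Since $\sign w$ can be any element of $\Omega$,
\begin{equation}\label{eq:gap}
  |a_i(u)-\alpha_i|\ge\nu\qquad(u\in\Omega,\ 1\le i\le k).
\end{equation}
The function $\chi_i(u)=\sign(a_i(u)-\alpha_i)$ is thus continuous on the compact space $\Omega$, and so depends on finitely many coordinates. It is not constant, by \eqref{eq:gap} and $|\alpha_i|<\|a_i\|+\nu$.

Suppose that $u,u'\in\Omega$ differ only at $\gamma$. Choose $w\in\ell_1(\Gamma_0)$ with $w(\gamma)=0$ and $\sign w=u$ on $\Gamma_0\setminus\{\gamma\}$. Then $I_i(w)\ne\emptyset$ exactly when $\chi_i(u)\ne\chi_i(u')$. By \eqref{eq:inv}, all the $\chi_i$ change sign across the same pairs $u,u'$. Hence $\chi_i=\pm\chi_1$. Let $T$ be the set of coordinates $\gamma$ at which such a change occurs for some pair. It is finite and non-empty, and the $\chi_i$ depend only on the coordinates in $T$.

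Take $\gamma\in T$, a pair across which the signs change at $\gamma$, and the associated $w$. If $d=a_j-a_1$ did not vanish at $\gamma$, then $w+td$ would have no zero in $\Gamma_0$ for all but countably many $t$. We would get $I_1(w+td)=\emptyset\ne I_1(w)$, contrary to \eqref{eq:inv}. So the $a_i$ have a common restriction $a$ to $T$. On the same pair, $\chi_i(u)=u(\gamma)\sign a(\gamma)$ for all $i$. Hence $\chi_i=\chi_1$.

Finally let $\sigma\in\{-1,1\}^T$. If $\chi_1=1$ on the extensions of $\sigma$ to $\Gamma_0$, minimize $a_i$ over these extensions. By \eqref{eq:gap},
\[
  a(\sigma)\ge\alpha_i+\|a_i-a\|+\nu=\alpha_i+\|f_i-a\|\qquad\text{for all }i.
\]
If $\chi_1=-1$ on them, we similarly get $a(\sigma)\le\alpha_i-\|f_i-a\|$ for all $i$. This is \ref{c:real}.
\end{proof}

In the commutative case the formula for the interior survives finitely many linear constraints, although the resulting space need not be an $L_1$-predual.

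\begin{theorem}\label{thm:codim}
Let $Y$ be a closed finite-codimensional subspace of a real or complex $L_1$-predual $X$. Then Theorem~\ref{thm:interior} holds for $Y$, with continuous parts computed in $X^{**}\supset Y^{**}$. In particular, if $X^*$ is isometric to $\ell_1(\Gamma)$, then every finite convex combination of relatively weakly open subsets of $B_Y$ is relatively weakly open.
\end{theorem}

\begin{proof}
Let $Q\colon M\to(Y^\perp)^*$ be the restriction map. It is weak$^*$ continuous and of finite rank, and its kernel is $Y^{**}$. We go through the proof of Theorem~\ref{thm:interior} with $Y$ in place of $X$. In Step~3 we use the second assertion of Lemma~\ref{lem:extreme}, with $F$ containing a basis of $Y^\perp$, so that the approximating points stay in $Y^{**}$. Step~4 is unchanged. The first two steps need new arguments.

\step{Step 1.}
Let $x=\sum_i\lambda_ix_i$ be as in the definition of $G$. The elements $h_i=x_i-x$ belong to $\ell_\infty(\Gamma)\cap\ker Q$. Since unimodular scalars are extreme points of the scalar ball, the $h_i$ vanish off $\Gamma'=\{\gamma:|x(\gamma)|<1\}$. Choose a finite set $T_0\subset\Gamma'$ with $Q(\ell_\infty(T_0))=Q(c_{00}(\Gamma'))$. On this range let $R$ be a linear right inverse of $Q$ with values in $\ell_\infty(T_0)$. For $0<r<1$ and finite $T$ with $T_0\subset T\subset\Gamma'$, put
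\[
  g_i=r\bigl(h_i1_T-RQ(h_i1_T)\bigr).
\]
Then $g_i$ is supported on $T$, $Qg_i=0$ and $\sum_i\lambda_ig_i=0$. Moreover $RQ(h_i1_T)\to0$ as $T$ increases, and $|x+rh_i|<1$ on $\Gamma'$. Taking $r$ close to $1$ and then $T$ large, we arrange that $|x+g_i|<1$ on $T$ and that $x+g_i$ satisfies the inequalities of $W_i$. These finitely many strict inequalities persist when $x$ is replaced by any $y$ in some relative weak$^*$ neighbourhood of $x$ in $B_{Y^{**}}$. For such $y$ we have $y+g_i\in\widetilde W_i$, so $y\in G$.

\step{Step 2.}
Let $y\in B_Y$ and $h\in D(y)\cap(Y^{**})^k$. We must approximate $h$ weak$^*$ by elements of $D(y)\cap Y^k$. Put $D_0=D(y)\cap X^k$ and let $Q$ act on tuples coordinatewise. If $g\in D_0$, then
\[
  y-\lambda_ig_i=\lambda_iy+\sum_{j\ne i}\lambda_j(y+g_j)\in B_X,
\]
so $-\lambda g\in D_0$. The convex set $Q(D_0)$ is therefore a neighbourhood of $0$ in its real linear span, which is finite-dimensional.

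By Lemma~\ref{lem:dense} there is a net $(h^\beta)$ in $D_0$ converging weak$^*$ to $h$. Since $Qh^\beta\to0$, we can write $Qh^\beta=-t_\beta Qg^\beta$ with $g^\beta\in D_0$ and $0\le t_\beta\to0$. The tuples $(h^\beta+t_\beta g^\beta)/(1+t_\beta)$ lie in $D(y)\cap Y^k$ and converge weak$^*$ to $h$.

\smallskip
For the last assertion, $M^c=0$ gives $C\subset G$. It remains to note that every relatively weakly open set is a union of finite intersections of slices.
\end{proof}

\section{Questions and remarks}

Our results do not settle the question in \cite{AL} of describing all Banach spaces in which every convex combination of slices is open. They also suggest two more specific problems.

\begin{enumerate}
\item What is the list of open combinations in a finite-codimensional subspace of $C(K)$? The proof of Theorem~\ref{thm:open} varies the discrete and continuous parts independently, which is no longer possible there.
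\item What replaces Theorem~\ref{thm:interior} in a JB$^*$-triple? The analogue of Lemma~\ref{lem:extreme} fails for infinite-dimensional spin factors.
\end{enumerate}

In the rest of this section $X$ is as in Section~2. The question in \cite{AL} about non-empty interior has the following answer for each single combination.

\begin{remark}
The combination in Theorem~\ref{thm:open} has non-empty interior if and only if
\[
  \Bigl\|\sum_ic_if_i^c\Bigr\|>\sum_ic_i\bigl(\alpha_i-\|f_i^d\|\bigr)
  \qquad\text{whenever }c_i\ge0,\ \sum_ic_i=1 .
\]
In particular, the weights $\lambda_i$ play no role. Indeed, $G$ is relatively weak$^*$ open, so it meets $X$ as soon as it is non-empty. It is non-empty exactly when some $v\in B_{M^c}$ satisfies $\Re f_i^c(v)>\alpha_i-\|f_i^d\|$ for all $i$. The minimax theorem turns this into the stated condition.

If $M^c\ne0$, take $f=f^c\ne0$. The mean of the slices $\{\Re f>0\}$ and $\{\Re f<0\}$ then has empty interior. If $M^c=0$, all combinations are open. For commutative $M$ this is the dichotomy of \cite{AL,HKP,LM}.
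\end{remark}

\begin{remark}
A point $x\in B_X$ is interior to every convex combination of slices containing it if and only if $x^c$ is an extreme point of $B_{M^c}$. In $C(K)$ this means that $|x|=1$ almost everywhere for every continuous measure.

Sufficiency is immediate from Theorem~\ref{thm:interior}. Conversely, let $0\ne h\in M^c$ with $\|x\pm h\|\le1$, and choose $f=f^c$ with $\Re f(h)>0$. By Lemma~\ref{lem:dense}, $x$ lies in the mean of the slices $\{\Re f>\Re f(x)\}$ and $\{\Re f<\Re f(x)\}$. For this mean $G$ is empty.
\end{remark}

The next examples show the opposite extreme to scattered spaces, the exceptional real family, and the need for a restriction on the sets $W_i$.

\begin{example}
If $f_i^d=0$ for all $i$, then the interior of $\sum_i\lambda_iS_i$ is $\bigcap_iS_i$. This applies to slices of $B_{C(K)}$ defined by continuous measures. It also applies to all slices in a C$^*$-algebra without non-zero finite-dimensional representations, such as the compact or the bounded operators on $\ell_2$.
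\end{example}

\begin{example}
In $C[0,1]$ let
\[
  S_\pm=\Bigl\{x\in B_{C[0,1]}:\Re\Bigl(4x(0)\pm x(1)+\int_0^1x(t)\,dt\Bigr)>0\Bigr\}.
\]
For real scalars, condition \ref{c:real} of Theorem~\ref{thm:open} holds with $T=\{0\}$, $a=4\delta_0$ and $J=(-2,2)$. So $\frac12S_++\frac12S_-$ is open, although neither \ref{c:discrete} nor \ref{c:equal} holds. For complex scalars the same combination is not open.
\end{example}

\begin{example}
The equality in Theorem~\ref{thm:interior} does not extend to unions of slices. In real $C[0,1]$ let $W_1$ be the set of $x$ in the ball with $\int_0^1x\ne0$, and let $W_2$ be the whole ball. If $\|x\|\le1$ and $\int_0^1x=0$, then $h=1-|x|$ is non-zero, $x+h\in W_1$ and $x-h\in W_2$. Thus $\frac12W_1+\frac12W_2$ is the whole ball, while the formula would give $W_1$.
\end{example}

\end{document}
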